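\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A Short Proof of Global Well-posedness for the
Klein-Gordon-Hartree Equation below Energy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Miao and Zhang
that the defocusing Klein-Gordon-Hartree equation in $\R^3$, with
kernel $|x|^{-\gamma}$ and $2<\gamma<3$, is globally well-posed in
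$H^s\times H^{s-1}$ for $\frac\gamma4<s<1$. The proof follows one
quantity, the $L^1_tL^\infty_x$ norm of the Hartree potential of the
low frequency part. This norm controls the growth of the energy and is
in turn controlled by the energy. The only tools quoted are the
classical Strichartz, Sobolev and Hardy-Littlewood-Sobolev
inequalities. The same argument covers the endpoint $s=\frac\gamma4$,
and uniqueness holds in the whole class $C(\R^+;H^s)$.
\end{abstract}

\section{Introduction}

We are concerned with complex valued solutions of the defocusing
Klein-Gordon-Hartree equation
\begin{equation}\label{eq}
\begin{cases}
\square\phi+\phi+(|x|^{-\gamma}\ast|\phi|^2)\phi=0
\quad\text{in }\R^+\times\R^3,\\
\phi|_{t=0}=\phi_0,\quad \partial_t\phi|_{t=0}=\phi_1,
\end{cases}
\end{equation}
where $\square=\partial_{tt}-\Delta$, $\R^+=[0,\infty)$ and
$2<\gamma<3$.

For data of finite energy, the study of \eqref{eq} goes back to Menzala
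and Strauss \cite{MS}. Scattering was proved by Mochizuki \cite{Mo} for
small data and by Miao and Zheng \cite{MZe} for large data.

Below the energy space, the model problem is the defocusing cubic wave
equation in $\R^3$, which formally corresponds to $\gamma=3$. Kenig,
Ponce and Vega \cite{KPV} solved it globally for $s>\frac34$ by
Bourgain's Fourier truncation method \cite{B98,B99}. Gallagher and
Planchon \cite{GP} found another proof, in which the data are split
only once. Bahouri and Chemin \cite{BC} reached $s=\frac34$, and Roy
\cite{Roy1} reached $s>\frac{13}{18}$. For Klein-Gordon equations with
a power nonlinearity we refer to Miao, Zhang and Fang \cite{MZF}. The
nonlocal problem \eqref{eq} was solved globally for $s>\frac\gamma4$ by
Miao and Zhang \cite{MZ}, and we know of no other proof of their
theorem. Bhimani \cite{Bh} later applied a splitting of the data to the
same equation in modulation spaces.

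In \cite{MZ} the solution is written as $u+v$, where $v$ is a small
rough solution and $u$ has finite energy. The difficult terms in the
energy estimate for $u$ are those which are linear in $v$. There each
factor $u$ is measured in the energy space, so that all the dispersion
has to come from $v$. This is achieved by means of the refined
Strichartz estimate of Klainerman and Tataru \cite{KT}, repeated Bony
decompositions, and a commutator estimate based on the Coifman-Meyer
theorem.

We take the dispersion in these terms from $u$ instead, and measure $v$
only in $L^2$. Put
\[
W_u=|x|^{-\gamma}\ast|u|^2,\qquad F(u)=W_u\,u,\qquad
P(u)=\int_{\R^3}W_u|u|^2\,dx .
\]
The argument rests on two elementary inequalities at fixed time,
\begin{gather}
\|F(u)\|_{L^2}^2\le \|W_u\|_{L^\infty}P(u),\label{first}\\
\|F(u+v)-F(u)\|_{L^2}\le 6\|W_u\|_{L^\infty}\|v\|_{L^2}
+4\|F(v)\|_{L^2}.\label{second}
\end{gather}
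The first is immediate from $|F(u)|^2=W_u\cdot W_u|u|^2$. The second
follows from the Cauchy-Schwarz and triangle inequalities. With these
in hand, we need none of the three tools just mentioned, no dyadic
decomposition of the nonlinearity, and no small data theory.

Our result is the following. For $s>\frac\gamma4$ it is
\cite[Theorem 1.1]{MZ}. We have not found the case $s=\frac\gamma4$ in
the literature.

\begin{theorem}\label{main}
Let $2<\gamma<3$ and $\frac\gamma4\le s<1$. For every
$(\phi_0,\phi_1)\in H^s(\R^3)\times H^{s-1}(\R^3)$, the problem
\eqref{eq} has a global solution with
$(\phi,\partial_t\phi)\in C(\R^+;H^s\times H^{s-1})$. It is the only
solution in $C(\R^+;H^s)$.
\end{theorem}

The proof has three steps. Throughout the paper $\sigma=\frac\gamma4$.

\medskip
Step 1. Let $v$ be the \emph{free} evolution of the frequencies above
$N$ in the data, and let $u=\phi-v$. Then
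$\|v(t)\|_{L^2}=o(N^{-\sigma})$, and the data of $u$ have size
$o(N^{1-\sigma})$ in $H^1\times L^2$.

\medskip
Step 2. A contraction argument in $C_tH^1$ gives a solution which
exists as long as $u$ stays bounded in the energy space.

\medskip
Step 3. While the energy of $u$ is at most $N^{2(1-\sigma)}$, we deduce
from \eqref{first} that
\[
\int_0^T\|W_u\|_{L^\infty}\,dt\lesssim(1+T)N .
\]
By \eqref{second}, the square root of the energy then increases on
$[0,T]$ by at most $N\cdot o(N^{-\sigma})+O(1)=o(N^{1-\sigma})$. This
closes a bootstrap for any given $T$, once $N$ is large.

\medskip
Several ingredients come from earlier work. The frequency splitting is
Bourgain's. So is the device of subtracting the free evolution of the
high frequencies and following the energy of the remainder; see
\cite{B99} and the account in \cite[Section 1]{Roy2}. Strichartz bounds
for the finite energy part, on short intervals determined by its
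energy, are a standard part of that method; see \cite{KPV}. Roy
\cite{Roy2} used the potential energy to lengthen such intervals for
the cubic wave equation on $\mathbb T^2$, and \eqref{first} has that
role here. The single splitting followed by a bootstrap is as in
\cite{GP,MZ}, and the exponent $m$ of Section 2 also appears in
\cite{MZ,Bh}. The pointwise bound \eqref{VW}, which we reprove, is a
case of an inequality of Verbitsky and Wheeden \cite{VW}; see also
\cite{GVe}. What we add is the observation that \eqref{first} and
\eqref{second} reduce the whole energy estimate to the one norm
$\|W_u\|_{L^1_tL^\infty_x}$, with no loss in the exponent.

Section 2 lists the classical estimates that we quote. Sections 3 and 4
carry out Steps 1 and 2, and Section 4 also settles uniqueness. Section
5 contains the energy estimate, and Section 6 the bootstrap. The proof
of \eqref{second} is given in Section 7.

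\section{Preliminaries}

Constants depend only on $\gamma$ unless we say otherwise. We write
$\|\cdot\|_r$ for the norm of $L^r(\R^3)$, $\langle\cdot,\cdot\rangle$
for the scalar product of $L^2$, and $L^q_IL^r=L^q(I;L^r(\R^3))$. Let
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$,
$u[t]=(u(t),\partial_tu(t))$, and $\cH^\mu=H^\mu\times H^{\mu-1}$ with
\[
\|(u_0,u_1)\|_{\cH^\mu}^2=\int_{\R^3}\langle\xi\rangle^{2\mu}
\big(|\hat u_0|^2+\langle\xi\rangle^{-2}|\hat u_1|^2\big)\,d\xi .
\]
The solution of $\square u+u=f$ on $I=[t_0,t_1]$ with
$u[t_0]=(u_0,u_1)$ is
\begin{equation}\label{duhamel}
u(t)=\dot K(t-t_0)u_0+K(t-t_0)u_1+\int_{t_0}^tK(t-\tau)f(\tau)\,d\tau,
\end{equation}
where $K(t)=\sin(t\sqrt{1-\Delta})/\sqrt{1-\Delta}$. The free flow
preserves every $\cH^\mu$ norm. If $u[t_0]\in\cH^1$ and
$f\in L^1_IL^2$, then $u[\cdot]\in C(I;\cH^1)$ and
\begin{gather}
\|u[t]\|_{\cH^1}\le\|u[t_0]\|_{\cH^1}+\|f\|_{L^1_IL^2},\label{linE}\\
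\|u[t]\|_{\cH^1}^2=\|u[t_0]\|_{\cH^1}^2
+2\re\int_{t_0}^t\langle f,\partial_tu\rangle\,d\tau .\label{linId}
\end{gather}

\begin{definition}
A pair $(q,r)$ is \emph{admissible} if $2<q\le\infty$, $2\le r<\infty$
and $\frac1q+\frac1r\le\frac12$. For such a pair we set
$d(q,r)=\frac32-\frac3r-\frac1q$.
\end{definition}

\begin{proposition}[Classical Strichartz estimate]\label{str}
Let $(q,r)$ and $(\tilde q,\tilde r)$ be admissible, and let
$d(q,r)\le\mu\le1-d(\tilde q,\tilde r)$. Then the function
\eqref{duhamel} satisfies
\[
\|u\|_{L^q_IL^r}\le C\big(\|u[t_0]\|_{\cH^\mu}
+\|f\|_{L^{\tilde q'}_IL^{\tilde r'}}\big),
\]
where $C$ depends only on the exponents.
\end{proposition}

We refer to \cite{Br,GV,KeT,MZF}. The Besov space form of this estimate
is recorded in \cite[Lemma 2.2]{MZe}. The statement above is the case
$\theta_1=\theta_2=0$ there, combined with the embedding
$B^0_{r,2}\subset L^r$ for $2\le r<\infty$ and its dual.

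Let $\cI f=|x|^{-\gamma}\ast f$, so that $W_u=\cI(|u|^2)$. The
Hardy-Littlewood-Sobolev inequality \cite{St} states that $\cI$ is
bounded from $L^a$ to $L^b$ when $1<a<b<\infty$ and
$\frac1b=\frac1a-1+\frac\gamma3$. Define $m$ and $p$ by
\[
\frac1m=\frac12-\frac\gamma9,\qquad\frac1p=\frac12-\frac\gamma{12}.
\]
By Sobolev's inequality, $H^1\subset L^m$ and $H^\sigma\subset L^p$.
The operator $\cI$ maps $L^{m/2}$ to $L^{9/\gamma}$ and $L^{p/2}$ to
$L^{6/\gamma}$. Hence H\"older's inequality gives
\begin{equation}\label{tri}
\|\cI(f_1f_2)f_3\|_2\lesssim\prod_{j=1}^3\|f_j\|_m,\qquad
\|\cI(f_1f_2)f_3\|_{p'}\lesssim\prod_{j=1}^3\|f_j\|_p .
\end{equation}
In particular $P(f)\lesssim\|f\|_{H^\sigma}^4$, and
\begin{align}
\|F(f)-F(h)\|_2&\lesssim(\|f\|_m+\|h\|_m)^2\|f-h\|_m,\label{lipm}\\
\|F(f)-F(h)\|_{p'}&\lesssim(\|f\|_p+\|h\|_p)^2\|f-h\|_p.\label{lipp}
\end{align}

Finally we fix data as in Theorem \ref{main} and put
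\[
\cE=\|(\phi_0,\phi_1)\|_{\cH^\sigma},\qquad
z(t)=\dot K(t)\phi_0+K(t)\phi_1 .
\]
If $\phi\in C([0,T];H^\sigma)$, then $F(\phi)$ is continuous with
values in $L^{p'}\subset H^{-\sigma}$ by \eqref{lipp}. So \eqref{eq}
makes sense in distributions for such $\phi$, and it is equivalent to
\[
\phi(t)=z(t)-\int_0^tK(t-\tau)F(\phi(\tau))\,d\tau .
\]

\section{Free evolution of the high frequency part}

For $N\ge1$, let $v$ be the free solution defined by
$\hat v(t,\xi)=\mathbf 1_{\{\langle\xi\rangle>N\}}\hat z(t,\xi)$.

\begin{proposition}\label{high}
For every bounded interval $I$ we have, uniformly in $N$,
\begin{equation}\label{zL3}
\|z\|_{L^3_IL^m}+\|v\|_{L^3_IL^m}\lesssim|I|^{\frac{3-\gamma}9}\cE .
\end{equation}
Moreover, there are numbers $\varepsilon_N$, tending to $0$ as
$N\to\infty$, such that for all $t$
\begin{equation}\label{split}
\|(z-v)[t]\|_{\cH^1}\le\varepsilon_NN^{1-\sigma},\qquad
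\|v(t)\|_2\le\varepsilon_NN^{-\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
The pair $(\frac9\gamma,m)$ is admissible, and
$d(\frac9\gamma,m)=\frac{2\gamma}9<\sigma$. As $\frac9\gamma>3$,
Proposition \ref{str} and H\"older's inequality in time give
\eqref{zL3}. Since the free flow preserves the norms of $\cH^1$ and
$\cH^0$, the bounds \eqref{split} hold with
\[
\varepsilon_N^2=\int_{\R^3}
\Big(\frac{\min\{\langle\xi\rangle,N\}}{N^{1-\sigma}}\Big)^2
\big(|\hat\phi_0|^2+\langle\xi\rangle^{-2}|\hat\phi_1|^2\big)\,d\xi .
\]
The fraction is at most $\langle\xi\rangle^\sigma$ and tends to $0$ for
each $\xi$. Thus $\varepsilon_N\to0$ by dominated convergence.
\end{proof}

\section{Local existence and uniqueness}

\begin{proposition}\label{local}
There are $T^*\in(0,\infty]$ and a solution $\phi=z+w$ of \eqref{eq} on
$[0,T^*)$ such that $w[\cdot]\in C([0,T^*);\cH^1)$ and
$F(\phi)\in L^1_{\rm loc}([0,T^*);L^2)$. If $T^*<\infty$, then
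$\|w[t]\|_{\cH^1}$ is unbounded on $[0,T^*)$.
\end{proposition}

\begin{proof}
We solve $\square w+w=-F(z+w)$ on $I=[t_0,t_0+\eta]$, with given data
at $t_0$ of $\cH^1$ norm at most $R$, where $R\ge1$. Let $\cT w$ be the
right side of \eqref{duhamel} with these data and $f=-F(z+w)$. For $w$
in the closed ball of radius $2R$ in $C(I;H^1)$, \eqref{zL3} gives
\[
\|z+w\|_{L^3_IL^m}\lesssim\kappa:=\eta^{\frac{3-\gamma}9}\cE
+\eta^{\frac13}R .
\]
By \eqref{linE} and \eqref{lipm}, for $w,\tilde w$ in this ball,
\[
\|\cT w\|_{L^\infty_IH^1}\le R+C\kappa^3,\qquad
\|\cT w-\cT\tilde w\|_{L^\infty_IH^1}
\le C\kappa^2\eta^{\frac13}\|w-\tilde w\|_{L^\infty_IH^1}.
\]
So $\cT$ is a contraction of the ball for some $\eta=\eta(R,\cE)>0$,
which we may take nonincreasing in $R$ and independent of $t_0$. The
fixed point satisfies $F(z+w)\in L^1_IL^2$, hence
$w[\cdot]\in C(I;\cH^1)$. Start from $w[0]=0$, iterate with
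$R=1+\|w[t_0]\|_{\cH^1}$ at each step, and let $T^*$ be the sum of the
step lengths. If $\|w[t]\|_{\cH^1}$ is bounded, these lengths are
bounded below and $T^*=\infty$.
\end{proof}

\begin{proposition}\label{unique}
Two solutions $\phi,\psi\in C([0,T];H^\sigma)$ of \eqref{eq} with the
same data coincide.
\end{proposition}

\begin{proof}
Both are bounded in $L^p$, say by $R$. With $q=\frac{12}\gamma$, the
pair $(q,p)$ is admissible and $d(q,p)=\frac\gamma6<\frac12$. Suppose
that $\phi=\psi$ on $[0,t_0]$, and let $I=[t_0,t_1]\subset[0,T]$. On
$I$, the difference $\phi-\psi$ is given by \eqref{duhamel} with zero
data and $f=F(\psi)-F(\phi)$. Proposition \ref{str} with $\mu=\frac12$
and \eqref{lipp} yield
\[
\|\phi-\psi\|_{L^q_IL^p}\lesssim\|F(\phi)-F(\psi)\|_{L^{q'}_IL^{p'}}
\lesssim R^2|I|^{1-\frac\gamma6}\|\phi-\psi\|_{L^q_IL^p}<\infty .
\]
Thus $\phi=\psi$ on $I$ if $|I|$ is small in terms of $R$. Starting
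from $t_0=0$, we cover $[0,T]$ in finitely many steps.
\end{proof}

\section{Energy estimate for the low frequency part}

We normalize the Hamiltonian as
\[
H(u)(t)=\|u[t]\|_{\cH^1}^2+\tfrac12P(u(t)).
\]
The low frequency part solves the equation with a forcing term, and the
following proposition applies to any such solution.

\begin{proposition}\label{energy}
Let $u[\cdot]\in C([0,T];\cH^1)$ and $\square u+u+F(u)=g$, where
$g\in L^1([0,T];L^2)$. Suppose that $A\ge1$ and
\[
H(u)(0)^{\frac12}+\int_0^T\|g\|_2\,dt\le A .
\]
Then $H(u)(t)\le A^2$ on $[0,T]$, and
\begin{equation}\label{Wbound}
\int_0^T\|W_u\|_\infty\,dt\le C_1(1+T)A^{\frac1{1-\sigma}},
\end{equation}
where $C_1$ depends only on $\gamma$.
\end{proposition}

\begin{proof}
(i) \emph{The Hamiltonian.} Since $\cI$ is symmetric, for $f,h\in H^1$
\[
P(f)-P(h)=\int(W_f+W_h)(|f|^2-|h|^2)\,dx
=\re\big\langle(W_f+W_h)(f+h),f-h\big\rangle .
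\]
Take $f=u(t+\tau)$ and $h=u(t)$, divide by $\tau$, and let $\tau\to0$.
Then $(W_f+W_h)(f+h)\to4F(u(t))$ in $L^2$ by \eqref{tri}, and
$(f-h)/\tau\to\partial_tu(t)$ in $L^2$. So $P(u(t))$ is of class $C^1$,
with derivative $4\re\langle F(u),\partial_tu\rangle$. In view of
\eqref{linId}, $H(u)$ is absolutely continuous and
\[
\frac d{dt}H(u)=2\re\langle g,\partial_tu\rangle
\le2\|g\|_2\,H(u)^{\frac12}\quad\text{a.e.}
\]
Integrating, we obtain $H(u)(t)^{1/2}\le A$.

\medskip
(ii) \emph{A linear bound for the potential.} Let $\delta>0$ and
$r_1=\frac{12}{3-\gamma}$. We split the integral
$W_u(x)=\int|y|^{-\gamma}|u(x-y)|^2dy$ at $|y|=\delta$. We apply
H\"older's inequality with $u\in L^{r_1}$ on $|y|\le\delta$ and with
$u\in L^6$ on $|y|>\delta$. The two integrals of the kernel converge
because $2<\gamma<3-\frac6{r_1}$, and we get
\[
\|W_u\|_\infty\lesssim\delta^{3-\gamma}
\sum_{r\in\{6,r_1\}}\delta^{-\frac6r}\|u\|_r^2 .
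\]
For either value of $r$, put $\frac1q=\frac12-\frac3r$. Then $(q,r)$ is
admissible and $d(q,r)=1$. If $I=[t_0,t_1]\subset[0,T]$ has length at
most $\delta$, then
$\int_I\|u\|_r^2\,dt\le\delta^{6/r}\|u\|_{L^q_IL^r}^2$. Proposition
\ref{str}, with $\mu=1$ and $(\tilde q,\tilde r)=(\infty,2)$, therefore
gives
\begin{equation}\label{X}
X:=\int_I\|W_u\|_\infty\,dt\le C_0\,\delta^{3-\gamma}
\big(\|u[t_0]\|_{\cH^1}+\|g\|_{L^1_IL^2}+\|F(u)\|_{L^1_IL^2}\big)^2
\end{equation}
for some $C_0=C_0(\gamma)\ge1$. In particular $X<\infty$, since
$F(u)\in C(I;L^2)$ by \eqref{lipm}.

\medskip
(iii) \emph{Absorption.} By (i), $\|u[t_0]\|_{\cH^1}\le A$ and
$P(u)\le2A^2$. Hence \eqref{first} and the Cauchy-Schwarz inequality in
time give $\|F(u)\|_{L^1_IL^2}\le A\sqrt{2\delta X}$. Now choose
$\delta\in(0,1)$ by
\[
8C_0A^2\delta^{4-\gamma}=1 .
\]
Then \eqref{X} implies
\[
X\le\frac1{8\delta}\big(2+\sqrt{2\delta X}\big)^2
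\le\frac1\delta+\frac X2 ,
\]
so that $X\le2/\delta$. We can cover $[0,T]$ by at most $1+T/\delta$
such intervals. Therefore
\[
\int_0^T\|W_u\|_\infty\,dt\le2(1+T)\delta^{-2}
=2(1+T)(8C_0A^2)^{\frac2{4-\gamma}} .
\]
This is \eqref{Wbound}, because $\frac4{4-\gamma}=\frac1{1-\sigma}$.
\end{proof}

In our application $g=F(u)-F(u+v)$. It is estimated by \eqref{second},
which we now state precisely. The proof, given in Section 7, does not
use the equation.

\begin{lemma}\label{key}
If $u,v\in L^2\cap L^m$ and $W_u\in L^\infty$, then
\[
\|F(u+v)-F(u)\|_2\le6\|W_u\|_\infty\|v\|_2+4\|F(v)\|_2 .
\]
\end{lemma}

\section{Proof of Theorem \ref{main}}

Uniqueness follows from Proposition \ref{unique}, since $s\ge\sigma$.
The solution $\phi=z+w$ of Proposition \ref{local} satisfies
$\phi[\cdot]\in C([0,T^*);\cH^s)$, since $s<1$. To prove that
$T^*=\infty$, it suffices to bound $\|w[t]\|_{\cH^1}$ on $[0,T)$ for
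each finite $T\le T^*$.

Fix such a $T$. Let $v$ be as in Section 3, with $N\ge1$ to be chosen,
and put
\[
A=N^{1-\sigma},\qquad u=\phi-v=w+(z-v),\qquad g=F(u)-F(u+v).
\]
Then $u[\cdot]\in C([0,T);\cH^1)$, $g\in L^1_{\rm loc}([0,T);L^2)$ and
$\square u+u+F(u)=g$. The function
\[
a(t)=H(u)(0)^{\frac12}+\int_0^t\|g\|_2\,d\tau
\]
is continuous on $[0,T)$. By Proposition \ref{high} and \eqref{tri},
\[
H(u)(0)^{\frac12}\le\varepsilon_NA+C\cE^2,\qquad
\|v(t)\|_2\le\frac{\varepsilon_NA}N,\qquad
\int_0^T\|F(v)\|_2\,dt\le CT^{1-\frac\gamma3}\cE^3 .
\]
By \eqref{zL3} and \eqref{X}, Lemma \ref{key} applies at almost every
time. It gives
\begin{equation}\label{boot}
a(t)\le\varepsilon_NA\Big(1+\frac6N\int_0^t\|W_u\|_\infty\,d\tau\Big)+B,
\end{equation}
where $B=C(\cE^2+T^{1-\gamma/3}\cE^3)$ does not depend on $N$. We take
$N$ so large that
\begin{equation}\label{choice}
\varepsilon_N\big(1+6C_1(1+T)\big)<\tfrac14,\qquad
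B<\tfrac14N^{1-\sigma}.
\end{equation}
Then $a(0)\le A/2$. If $a(t)\le A$ for some $t<T$, Proposition
\ref{energy} on $[0,t]$ gives
\[
\int_0^t\|W_u\|_\infty\,d\tau\le C_1(1+T)A^{\frac1{1-\sigma}}
=C_1(1+T)N ,
\]
and so $a(t)\le A/2$ by \eqref{boot} and \eqref{choice}. By continuity,
$a(t)\le A/2$ on all of $[0,T)$. Proposition \ref{energy} and
\eqref{split} now yield
\begin{equation}\label{final}
\|w[t]\|_{\cH^1}\le\|u[t]\|_{\cH^1}+\|(z-v)[t]\|_{\cH^1}
\le2N^{1-\sigma},\qquad0\le t<T .
\end{equation}
Hence $T^*=\infty$, and the theorem is proved. \qed

\begin{Rem}
If $s>\sigma$, then
$\varepsilon_N\le N^{\sigma-s}\|(\phi_0,\phi_1)\|_{\cH^s}$, so
\eqref{choice} holds with $N=C(1+T)^{1/(s-\sigma)}$. Thus \eqref{final}
gives
\[
\|\phi[t]\|_{\cH^s}\le C(1+t)^{\frac{4-\gamma}{4s-\gamma}} .
\]
Here the constants also depend on $s$ and on the $\cH^s$ norm of the
data.
\end{Rem}

\begin{Rem}
For $\sigma\le s<1$, the map from the data to
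$\phi[\cdot]\in C([0,T];\cH^s)$ is locally Lipschitz on $\cH^s$.
Indeed, for fixed $N$ the conditions \eqref{choice} define an open set
of data. On this set the solutions are bounded in $L^3([0,T];L^m)$, by
\eqref{zL3} and \eqref{final}. For two such solutions, \eqref{linE} and
\eqref{lipm} give
\[
\|(w-\tilde w)[t]\|_{\cH^1}\lesssim\int_0^t
\big(\|\phi\|_m+\|\tilde\phi\|_m\big)^2
\big(\|z-\tilde z\|_m+\|w-\tilde w\|_{H^1}\big)\,d\tau .
\]
The claim follows from \eqref{zL3}, applied to $z-\tilde z$, and
Gronwall's lemma.
\end{Rem}

\section{Proof of Lemma \ref{key}}

Put $\alpha=\|W_u\|_\infty\|v\|_2$ and $\beta=\|F(v)\|_2$. We have
\[
F(u+v)-F(u)=W_{u+v}\,v+2\re\cI(u\bar v)\,u+W_v\,u .
\]
Here $W_{u+v}\le2W_u+2W_v$, and $|\cI(u\bar v)|\le\sqrt{W_uW_v}$ by the
Cauchy-Schwarz inequality. Therefore
\begin{equation}\label{three}
\|F(u+v)-F(u)\|_2\le2\alpha+2\beta
+2\big\|\sqrt{W_uW_v}\,u\big\|_2+\|W_vu\|_2 .
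\end{equation}
In each of the last two terms we move $\cI$ onto $|u|^2$, using that
$\int f\,\cI h=\int h\,\cI f$ for $f,h\ge0$. First,
\[
\int W_uW_v|u|^2\,dx\le\|W_u\|_\infty\int W_v|u|^2\,dx
=\|W_u\|_\infty\int W_u|v|^2\,dx\le\alpha^2 .
\]
Next, if $|x-y|\le|x-y'|$, then $|y-y'|\le2|x-y'|$, and so
$|x-y'|^{-\gamma}\le8|y-y'|^{-\gamma}$. By symmetry in $y$ and $y'$,
\begin{equation}\label{VW}
W_v(x)^2\le2\iint_{|x-y|\le|x-y'|}
\frac{|v(y)|^2|v(y')|^2}{|x-y|^\gamma|x-y'|^\gamma}\,dy\,dy'
\le16\,\cI\big(W_v|v|^2\big)(x).
\end{equation}
It follows that
\[
\int W_v^2|u|^2\,dx\le16\int W_uW_v|v|^2\,dx
\le16\|W_uv\|_2\|W_vv\|_2\le16\alpha\beta .
\]
The right side of \eqref{three} is thus at most
$4\alpha+2\beta+4\sqrt{\alpha\beta}\le6\alpha+4\beta$. \qed

\end{document}
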